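\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Sharp Weitzenb\"ock estimates and two conjectures of Wink}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
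\maketitle

\begin{abstract}
Wink conjectured that the Weitzenb\"ock operator on forms is bounded below by $-2\tr R_-$, where $R_-$ is the negative part of the curvature operator. This would imply that a closed $n$-manifold with $p(n-p)/2$-positive curvature operator has $b_p=0$. We prove the first inequality in every dimension and degree, with the sharp constant $2$, up to an explicit error which vanishes when the Ricci contraction of $|R|$ is a multiple of the metric. This establishes the algebraic conjecture for every form with irreducible stabiliser. For arbitrary forms, we bound the partial sums of the weights with which the eigenvalues of $R$ enter the Bochner formula. We deduce a vanishing theorem which contains that of Petersen and Wink. It gives the geometric conjecture unless the lowest eigenvalue is very negative relative to the others. When that ratio is bounded and $p\le n/2$ tends to infinity, it replaces $p(n-p)/2$ by the asymptotically optimal $(1-o(1))\,p(n-p)$. The conjectures are not proved here in full generality.
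\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a closed Riemannian manifold whose curvature operator $R\colon\Lambda^2\to\Lambda^2$ has eigenvalues $\lambda_1\le\lambda_2\le\cdots$. For a real number $k\ge1$, one calls $R$ \emph{$k$-positive} if
\[
\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}>0 .
\]
Meyer proved that $1$-positivity forces $b_p(M)=0$ for $0<p<n$ \cite{Mey,GM}, and B\"ohm and Wilking proved that $2$-positive manifolds are diffeomorphic to spherical space forms \cite{BW}. Petersen and Wink showed that $(n-p)$-positivity implies $b_p(M)=0$ for $1\le p\le n/2$ \cite{PW}. Wink recently replaced $n-p$ by $n-p+\eps$, for a small $\eps>0$, when $p\ge3$ \cite{Wink}. These thresholds are linear in $n$, whereas the basic example $S^p\times S^{n-p}$ is $k$-positive only for $k>p(n-p)$. Recent Weitzenb\"ock estimates under hypotheses on sectional curvature can be found in \cite{LMP,Zh}.

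The vanishing theorems rest on the sign of the Weitzenb\"ock operator $\cW(R)$ in the formula $\Delta=\nabla^*\nabla+\cW(R)$. Let $D(\xi)$ denote the action of $\xi\in\Lambda^2\cong\mathfrak{so}(n)$ on forms. Following \cite{Wink}, define the \emph{action operator} $\cA_\omega\colon\Lambda^2\to\Lambda^2$ of a form $\omega$ by
\[
\langle\cA_\omega\xi,\zeta\rangle=\langle D(\xi)\omega,D(\zeta)\omega\rangle .
\]
Poor's formula \cite{Poor} then reads $\langle\cW(R)\omega,\omega\rangle=\tr(R\cA_\omega)$. By the first Bianchi identity, this trace does not change if the operator $\hat\eta$ defined by a $4$-form $\eta$ is added to $\cA_\omega$. Wink brought this device, due to Thorpe in the study of sectional curvature \cite{Th}, into the Bochner technique. He proposed the following two statements.

\begin{conj}[{\cite[Conjecture A]{Wink}}]\label{conj:alg}
For every $p$-form $\omega$ on a Euclidean space there is a $4$-form $\eta$ such that $0\le\cA_\omega+\hat\eta\le2|\omega|^2\,\Id$.
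\end{conj}

\begin{conj}[{\cite[Conjecture B]{Wink}}]\label{conj:geom}
If $2\le p\le n-2$ and the curvature operator of a closed manifold $M^n$ is $\frac12p(n-p)$-positive, then $b_p(M)=0$.
\end{conj}

The first conjecture implies the second. Both hold for $p=2$ by \cite{PW}, and for $(p,n)=(3,6)$ by \cite{Wink}. Write $R=R_+-R_-$ for the decomposition into positive and negative parts, and put $|R|=R_++R_-$. By duality, Conjecture~\ref{conj:alg} is equivalent to the inequality
\begin{equation}\label{eq:dual}
\cW(R)\ge-2\tr R_-
\end{equation}
for all algebraic curvature operators $R$; see Lemma~\ref{lem:duality}.

We do not settle either conjecture completely. We prove each of them in all dimensions and degrees, with the conjectured constant, under one additional hypothesis. Both results come from estimates which hold without any hypothesis. To state the first, set
\begin{equation}\label{eq:defect}
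\delta(R):=\tfrac14\big(\sqrt n\,\|\rho\|-\tr\rho\big),\qquad \rho:=\Ric(|R|).
\end{equation}
Then $\delta(R)\ge0$, with equality exactly when $\rho$ is a multiple of the identity. In that case we call $R$ \emph{balanced}.

\begin{thmx}[Theorem~\ref{thm:sharp}]\label{thmA}
Every algebraic curvature operator satisfies
\[
-2\tr R_--\delta(R)\ \le\ \cW(R)\ \le\ 2\tr R_++\delta(R)
\]
on forms of every degree. In particular, \eqref{eq:dual} holds whenever $R$ is balanced.
\end{thmx}

The proof attaches to $|R|$ a family of operators which are cubic in exterior and interior multiplication. Although $|R|$ need not satisfy the Bianchi identity, it has the same square as $R$. This is enough to write the sum of the anticommutators of these operators with their adjoints as a constant minus a sum of squares.

\begin{thmx}[Theorem~\ref{thm:irreducible} and Example~\ref{ex:sharp}]\label{thmB}
Conjecture~\ref{conj:alg} holds for every form which is preserved up to sign by a subgroup of $\mathrm O(n)$ acting irreducibly on $\mathbb R^n$. Whenever $n$ is divisible by four, the constant $2$ is optimal within this class.
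\end{thmx}

The subgroup may be finite, and no classification or normal form is used. Our next result concerns arbitrary forms.

\begin{thmx}[Theorem~\ref{thm:kyfan} and Corollary~\ref{cor:two}]\label{thmC}
Let $\omega$ be a unit $p$-form on $\mathbb R^n$. The sum of the $k$ largest eigenvalues of $\cA_\omega$ is at most
\[
k+\frac n4+\sqrt{\frac{n^2}{16}+\frac{3nk}{2}} .
\]
In particular, at most $2n$ of the $\binom n2$ eigenvalues are greater than or equal to $2$.
\end{thmx}

The argument of \cite{PW} bounds the same sum by $pk$. Theorem~\ref{thmC} shows that large eigenvalues are rare: the inequality in Conjecture~\ref{conj:alg} always holds with $\eta=0$ on a subspace of codimension at most $2n$. It also gives a weighted eigenvalue criterion for $b_p=0$, Theorem~\ref{thm:weights}, which contains the theorem of Petersen and Wink. In terms of $k$-positivity we obtain the following.

\begin{thmx}[Theorem~\ref{thm:ratio} and Corollary~\ref{cor:wink}]\label{thmD}
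Let $M^n$ be closed, let $2\le p\le n/2$, and suppose that $R$ is $k$-positive. Put $\mu=\lambda_{\lceil k\rceil}$. Then $b_p(M)=0$ in each of the following cases.
\begin{enumerate}
\item[(i)] We have $k=\frac12p(n-p)$, and at each point either $R-\mu\,\Id$ is balanced or
\[
\lambda_1\ge\Big(1-\frac{p(n-p)}{4n}\Big)\mu .
\]
\item[(ii)] For some $K>0$ we have $\lambda_1\ge(1-K)\mu$ and $k\le\big(1-\sqrt{3K/p}\,\big)\,p(n-p)$.
\end{enumerate}
\end{thmx}

Part (i) is the portion of Conjecture~\ref{conj:geom} that we prove. For fixed $K\ge1$ and large $p$, part (ii) goes beyond the conjectured threshold by a factor tending to two. The product $S^p\times S^{n-p}$ shows that this factor cannot be increased.

One ingredient of the proofs comes from fermionic many-body theory. The anticommutator of a cubic operator with its adjoint is nonnegative and has degree four rather than six. This is the origin of Erdahl's representability conditions \cite{Er}. It was used by Hastings and O'Donnell to bound quartic Hamiltonians \cite{HO}, and by Christiansen to bound two-body density matrices in the Hilbert--Schmidt norm \cite{Ch}. What we add is the choice of the cubic operators and, for Theorem~\ref{thmA}, their interaction with the Bianchi identity.

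Section~\ref{sec:algebra} collects the operator identities that we need, and Section~\ref{sec:sharp} contains the proof of Theorem~\ref{thmA}. Section~\ref{sec:symmetry} treats forms with irreducible stabiliser. The eigenvalues of the action operator are estimated in Section~\ref{sec:kyfan}, and the vanishing theorems are derived in Section~\ref{sec:vanishing}.

\paragraph{Notation and conventions.}
Throughout, $V$ is a Euclidean space with orthonormal basis $e_1,\dots,e_n$. Forms are real and are identified with elements of $\Lambda=\bigoplus_p\Lambda^pV$, in which the increasing wedge products of the $e_i$ are orthonormal. For matrices we write $(M,M')=\tr(M^tM')$ and $\|M\|^2=(M,M)$. A $2$-form $\xi=\frac12\sum\xi_{ij}e_i\wedge e_j$ is identified with the skew matrix $(\xi_{ij})$, so that $\langle\xi,\zeta\rangle=\frac12(\xi,\zeta)$.

For a symmetric operator $\Pi$ on $\Lambda^2V$, put
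\[
\Pi_{ijkl}=\langle\Pi(e_i\wedge e_j),e_k\wedge e_l\rangle,\qquad \Ric(\Pi)_{ik}=\sum_j\Pi_{ijkj}.
\]
Thus $\Ric(\xi\otimes\xi)=\xi\xi^t$ and $\tr\Ric(\Pi)=2\tr\Pi$. A $4$-form $\eta$ defines the operator with $\hat\eta_{ijkl}=\eta_{ijkl}$. The algebraic curvature operators are the symmetric operators orthogonal to every $\hat\eta$, and the unit sphere has $R=\Id$. Braces denote anticommutators.

\section{Algebra of exterior and interior multiplication}\label{sec:algebra}

\subsection{Quadratic operators}

For $v\in V$, let $\eps(v)=v\wedge\cdot$ and let $\iota(v)$ be its adjoint. We abbreviate $\eps_i=\eps(e_i)$ and $\iota_i=\iota(e_i)$. These operators satisfy
\[
\{\eps(u),\eps(v)\}=\{\iota(u),\iota(v)\}=0,\qquad\{\iota(u),\eps(v)\}=\langle u,v\rangle .
\]
For a matrix $M$ and a $2$-form $\xi$, define
\[
D(M)=\sum_{i,j}M_{ij}\eps_i\iota_j,\qquad E(M)=D(M)-\tfrac12\tr M,\qquad Z_\xi=\tfrac12\sum_{i,j}\xi_{ij}\eps_i\eps_j .
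\]
Here $D(M)$ is the extension of $M$ to $\Lambda$ as a derivation, so $D$ is a Lie algebra homomorphism. Moreover $D(M)^*=D(M^t)$ and $E(M)^*=E(M^t)$. The operator $Z_\xi$ commutes with every $\eps(v)$, and $Z_\xi^*$ commutes with every $\iota(v)$.

\begin{lemma}\label{lem:basic}
For matrices $M,M'$, $2$-forms $\xi,\zeta$ and $v\in V$, we have
\begin{gather}
\sum_k\eps(Me_k)\iota(M'e_k)=D(MM'^t),\qquad \sum_k\iota(\xi e_k)\iota_k=-2Z_\xi^*,\label{eq:sums}\\
[E(M),\eps(v)]=\eps(Mv),\qquad[\iota(v),Z_\xi]=-\eps(\xi v),\label{eq:comm}\\
[Z_\xi,Z_\zeta^*]=E(\xi\zeta^t).\label{eq:ZZ}
\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{eq:sums} follow from the definitions, since $Z_\xi^*=\frac12\sum\xi_{ij}\iota_j\iota_i$. The identities \eqref{eq:comm} follow from $[\eps_i\iota_j,\eps_k]=\delta_{jk}\eps_i$ and $[\iota_k,\eps_i\eps_j]=\delta_{ki}\eps_j-\delta_{kj}\eps_i$. The adjoint of the second one is $[Z_\zeta^*,\eps_i]=\sum_k\zeta_{ik}\iota_k$. Hence
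\[
[Z_\zeta^*,Z_\xi]=\tfrac12\sum_{i,j,k}\xi_{ij}\big(\zeta_{ik}\iota_k\eps_j+\zeta_{jk}\eps_i\iota_k\big)
=\tfrac12\big(\tr(\xi^t\zeta)-D(\xi^t\zeta)+D(\xi\zeta)\big).
\]
As $\xi^t\zeta=\xi\zeta^t=-\xi\zeta$, this equals $-E(\xi\zeta^t)$.
\end{proof}

\subsection{Two consequences of the Bianchi identity}\label{sec:bianchi}

Let $R$ be an algebraic curvature operator. Rescaling an orthonormal family of eigenvectors, we write
\[
R=\sum_as_a\,\xi_a\otimes\xi_a,\qquad |R|=\sum_a\xi_a\otimes\xi_a,
\]
where $s_a=\pm1$ and the $\xi_a$ are \emph{pairwise orthogonal}. Set
\[
Z_a=Z_{\xi_a},\qquad E_{ab}=E(\xi_a\xi_b^t)=E_{ba}^*,\qquad S_a=\{Z_a,Z_a^*\}\ge0,\qquad\rho=\sum_a\xi_a\xi_a^t=\Ric(|R|).
\]
Orthogonality and \eqref{eq:ZZ} give
\begin{equation}\label{eq:EZ}
D(\xi_a\xi_b^t)=E_{ab}+\delta_{ab}|\xi_a|^2,\qquad 2Z_aZ_a^*=S_a+E_{aa}.
\end{equation}
In this notation, Poor's formula is $\cW(R)=-\sum_as_aD(\xi_a)^2$.

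\begin{lemma}\label{lem:bianchi}
The following identities hold on $\Lambda$:
\begin{align}
\cW(R)&=\tr R-\sum_as_aS_a,\label{eq:W}\\
\sum_{a,b}s_as_bE_{ab}^2&=\sum_a|\xi_a|^2S_a.\label{eq:square}
\end{align}
\end{lemma}

The first identity is a form of the classical Weitzenb\"ock formula. The second is the key to the argument, because its right-hand side does not depend on the signs $s_a$.

\begin{proof}
In this proof, repeated indices $i,j,k,l,m,r$ are summed. We use
\[
\eps_i\iota_j\eps_k\iota_l=\delta_{jk}\eps_i\iota_l+\eps_i\eps_k\iota_l\iota_j,\qquad
4Z_\xi Z_\xi^*=\xi_{ik}\xi_{jl}\,\eps_i\eps_k\iota_l\iota_j,
\]
together with the Bianchi identity in the form
\begin{equation}\label{eq:B}
R_{imkr}-R_{kmir}=R_{ikmr}.
\end{equation}
Skew-symmetrising the quartic term in $(i,k)$, we find
\begin{align*}
\sum_as_aD(\xi_a)^2
&=R_{ijjl}\,\eps_i\iota_l+\tfrac12R_{ikjl}\,\eps_i\eps_k\iota_l\iota_j\\
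&=\sum_as_a\big(2Z_aZ_a^*-D(\xi_a\xi_a^t)\big)=\sum_as_a\big(S_a-|\xi_a|^2\big).
\end{align*}
This proves \eqref{eq:W}.

For \eqref{eq:square}, we begin with
\[
\sum_{a,b}s_as_bD(\xi_a\xi_b^t)^2
=R_{imjr}R_{jmlr}\,\eps_i\iota_l+R_{imkr}R_{jmlr}\,\eps_i\eps_k\iota_l\iota_j .
\]
Skew-symmetrise the last term in $(i,k)$ and in $(j,l)$. By \eqref{eq:B} and orthogonality it becomes
\[
\tfrac14R_{ikmr}R_{jlmr}\,\eps_i\eps_k\iota_l\iota_j=2\sum_a|\xi_a|^2Z_aZ_a^* .
\]
In the first term, $R_{imjr}$ is skew in $(j,r)$, while \eqref{eq:B} gives $R_{jmlr}-R_{rmlj}=R_{lmjr}$. That term therefore equals
\[
\tfrac12R_{imjr}R_{lmjr}\,\eps_i\iota_l=\sum_a|\xi_a|^2D(\xi_a\xi_a^t).
\]
Finally, \eqref{eq:EZ} yields
\begin{align*}
\sum_{a,b}s_as_bE_{ab}^2
&=\sum_{a,b}s_as_bD(\xi_a\xi_b^t)^2-2\sum_a|\xi_a|^2D(\xi_a\xi_a^t)+\sum_a|\xi_a|^4\\
&=\sum_a|\xi_a|^2\big(2Z_aZ_a^*-E_{aa}\big)=\sum_a|\xi_a|^2S_a.\qedhere
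\end{align*}
\end{proof}

\section{The sharp estimate}\label{sec:sharp}

We keep the notation of \S\ref{sec:bianchi}. In view of \eqref{eq:W}, it suffices to bound the nonnegative operator $\cS:=\sum_aS_a$ from above.

\subsection{Cubic operators attached to $|R|$}

For $k=1,\dots,n$, define
\[
Q_k=\sum_aZ_a\,\iota(\xi_ae_k),\qquad T_k=Q_k+\tfrac12\eps(\rho e_k).
\]

\begin{proposition}\label{prop:cubic}
With $F_{ab}:=E_{ab}-s_as_bE_{ba}$, we have
\begin{align}
\sum_k\{T_k,T_k^*\}&=\tfrac14\|\rho\|^2-\tfrac12\sum_{a,b}F_{ab}^*F_{ab},\label{eq:TT}\\
\sum_k(\iota_kT_k-T_k\iota_k)&=2\cS-\tfrac12\tr\rho.\label{eq:Ti}
\end{align}
\end{proposition}

\begin{proof}
For $u,v\in V$, the commutation rules and Lemma~\ref{lem:basic} give
\begin{align*}
\{Z_a\iota(u),\eps(v)Z_b^*\}
&=\langle u,v\rangle Z_aZ_b^*-\eps(v)[Z_a,Z_b^*]\iota(u)\\
&=\langle u,v\rangle Z_aZ_b^*-E_{ab}\,\eps(v)\iota(u)+\eps(\xi_a\xi_b^tv)\iota(u).
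\end{align*}
Take $u=\xi_ae_k$ and $v=\xi_be_k$, and sum over $a,b,k$. Writing $\Phi(B)=\sum_a\xi_aB\xi_a^t$ and using \eqref{eq:sums} and \eqref{eq:EZ}, we obtain
\begin{align}
\sum_k\{Q_k,Q_k^*\}
&=2\sum_a|\xi_a|^2Z_aZ_a^*-\sum_{a,b}E_{ab}D(\xi_b\xi_a^t)+D(\Phi(\rho))\notag\\
&=\sum_a|\xi_a|^2S_a-\sum_{a,b}E_{ab}E_{ba}+D(\Phi(\rho)).\label{eq:QQ}
\end{align}
Next, \eqref{eq:comm} gives $\{Z_a\iota(u),\iota(w)\}=[\iota(w),Z_a]\iota(u)=-\eps(\xi_aw)\iota(u)$. Hence, for every symmetric matrix $B$,
\begin{equation}\label{eq:Qi}
\sum_k\{Q_k,\iota(Be_k)\}=-D(\Phi(B)),
\end{equation}
and this operator is self-adjoint. Taking $B=\rho$, we see that the mixed terms in $\sum_k\{T_k,T_k^*\}$ cancel the last term of \eqref{eq:QQ}. Applying \eqref{eq:square}, we arrive at
\[
\sum_k\{T_k,T_k^*\}=\tfrac14\|\rho\|^2-\sum_{a,b}\big(E_{ab}E_{ba}-s_as_bE_{ab}^2\big).
\]
This is \eqref{eq:TT}, because
\[
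F_{ab}^*F_{ab}=E_{ab}E_{ba}+E_{ba}E_{ab}-s_as_b(E_{ab}^2+E_{ba}^2).
\]

For \eqref{eq:Ti}, use \eqref{eq:Qi} with $B=\Id$, and then \eqref{eq:sums}, to get
\[
\sum_k\{T_k,\iota_k\}=-D(\rho)+\tfrac12\tr\rho,\qquad
\sum_kT_k\iota_k=-2\sum_aZ_aZ_a^*+\tfrac12D(\rho).
\]
The left-hand side of \eqref{eq:Ti} is thus $4\sum_aZ_aZ_a^*-2D(\rho)+\frac12\tr\rho$. It remains to insert $2\sum_aZ_aZ_a^*=\cS+D(\rho)-\frac12\tr\rho$.
\end{proof}

\subsection{Bounds for the Weitzenb\"ock operator}

\begin{theorem}\label{thm:sharp}
For every algebraic curvature operator $R$ one has $\cS\le\tr|R|+\delta(R)$ on $\Lambda$. Consequently,
\[
-2\tr R_--\delta(R)\ \le\ \cW(R)\ \le\ 2\tr R_++\delta(R).
\]
\end{theorem}

\begin{proof}
Let $\omega\in\Lambda$ have unit length, so that $\sum_k(|\eps_k\omega|^2+|\iota_k\omega|^2)=n$. By \eqref{eq:Ti}, the Cauchy--Schwarz inequality and \eqref{eq:TT},
\begin{align*}
2\langle\cS\omega,\omega\rangle-\tfrac12\tr\rho
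&=\sum_k\big(\langle T_k\omega,\eps_k\omega\rangle-\langle T_k^*\omega,\iota_k\omega\rangle\big)\\
&\le\sqrt n\,\Big(\sum_k\big(|T_k\omega|^2+|T_k^*\omega|^2\big)\Big)^{1/2}\le\tfrac12\sqrt n\,\|\rho\|.
\end{align*}
Since $\tr\rho=2\tr|R|$, this gives $\cS\le\frac14(\tr\rho+\sqrt n\|\rho\|)=\tr|R|+\delta(R)$. Each $S_a$ is nonnegative, so \eqref{eq:W} implies $-\cS\le\cW(R)-\tr R\le\cS$. The two bounds follow.
\end{proof}

\begin{remark}
If $R\ne0$ and $\rho_0$ is the trace-free part of $\rho$, then $n\|\rho\|^2=(\tr\rho)^2+n\|\rho_0\|^2$. Hence
\[
\delta(R)\le\frac{n\|\rho_0\|^2}{8\tr\rho},
\]
so the error is quadratic in the failure of $R$ to be balanced. Removing it from the lower bound for $\cW(R)$ would prove Conjecture~\ref{conj:alg}. We have not been able to do so.
\end{remark}

\section{Forms with irreducible stabiliser}\label{sec:symmetry}

\subsection{Duality and averaging}

The following separation argument is a variant of the one used in \cite{Wink} to characterise the nonnegativity of $\cW$.

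\begin{lemma}\label{lem:duality}
Let $\omega$ be a unit $p$-form and let $c\ge0$. There is a $4$-form $\eta$ with $0\le\cA_\omega+\hat\eta\le c\,\Id$ if and only if $\tr(R\cA_\omega)\ge-c\tr R_-$ for every algebraic curvature operator $R$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact convex set of symmetric operators $B$ on $\Lambda^2V$ with $0\le B\le c\,\Id$. For every symmetric $R$, the minimum of $\tr(RB)$ over $\mathcal K$ is $-c\tr R_-$. This proves necessity.

Conversely, suppose that the affine space $\{\cA_\omega+\hat\eta\}$ misses $\mathcal K$. By strict separation there is a symmetric $R$ with $\tr(R(\cA_\omega+\hat\eta))<-c\tr R_-$ for all $\eta$. A linear function which is bounded above vanishes, so $R$ is orthogonal to every $\hat\eta$. Thus $R$ is an algebraic curvature operator violating the stated inequality.
\end{proof}

\begin{theorem}\label{thm:irreducible}
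Let $G\subset\mathrm O(V)$ act irreducibly on $V$. Let $\omega$ be a $p$-form such that $\cA_\omega$ commutes with $G$, as happens when $h\omega=\pm\omega$ for all $h\in G$. Then there is a $4$-form $\eta$ with
\[
0\le\cA_\omega+\hat\eta\le2|\omega|^2\,\Id .
\]
\end{theorem}

\begin{proof}
We may assume that $|\omega|=1$ and, after taking the closure, that $G$ is compact. Let $R$ be an algebraic curvature operator and let $\bar R$ be its average over $G$. Then $\tr(\bar R\cA_\omega)=\tr(R\cA_\omega)$. The function $R\mapsto\tr R_-$ is convex and $G$-invariant, so $\tr\bar R_-\le\tr R_-$.

The operator $|\bar R|$ is $G$-invariant. Hence the symmetric endomorphism $\Ric(|\bar R|)$ commutes with $G$, and by irreducibility it is a multiple of the identity. Thus $\delta(\bar R)=0$, and Theorem~\ref{thm:sharp} gives
\[
\tr(R\cA_\omega)=\langle\cW(\bar R)\omega,\omega\rangle\ge-2\tr\bar R_-\ge-2\tr R_- .
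\]
Now apply Lemma~\ref{lem:duality}.
\end{proof}

\subsection{An extremal family}

Wink showed that the constant $2$ in Conjecture~\ref{conj:alg} cannot be lowered \cite{Wink}. The next example shows that irreducibility allows no improvement, even in large dimensions.

\begin{example}\label{ex:sharp}
Let $m=2\ell$ and $n=2m$, and let $u_1,v_1,\dots,u_m,v_m$ be an orthonormal basis of $V$. Consider the pairwise orthogonal $2$-forms
\[
J=\sum_ju_j\wedge v_j,\qquad\xi_{jk}=u_j\wedge v_k+v_j\wedge u_k\quad(j<k).
\]
We have $\xi_{jk}\wedge\xi_{jk}=2u_j\wedge v_j\wedge u_k\wedge v_k$, so $\sum_{j<k}\xi_{jk}\wedge\xi_{jk}=J\wedge J$. This is the Bianchi identity for
\[
R=\sum_{j<k}\xi_{jk}\otimes\xi_{jk}-J\otimes J .
\]
Here $\tr R_-=m$ and $\Ric(|R|)=m\,\Id$.

For $I\subset\{1,\dots,m\}$, let $\theta_I$ be the wedge product whose $j$th factor is $u_j$ if $j\in I$ and $v_j$ otherwise. Put $\omega_r=\sum_{|I|=r}\theta_I$ and $\omega=\omega_\ell$.

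The derivation $D(\xi_{jk})$ annihilates $u_j\wedge v_k$ and $v_j\wedge u_k$. It maps both $u_j\wedge u_k$ and $-v_j\wedge v_k$ to $u_j\wedge v_j+u_k\wedge v_k$. Therefore $|D(\xi_{jk})\theta_I|^2$ equals $2$ if $j$ and $k$ lie both in $I$ or both outside $I$, and equals $0$ otherwise. For $|I|=\ell$ the nonzero images are pairwise orthogonal, since the remaining factors determine $I$. It follows that
\[
\sum_{j<k}|D(\xi_{jk})\omega|^2=4\binom\ell2|\omega|^2=2\ell(\ell-1)|\omega|^2 .
\]
On the other hand, $D(J)\omega=(\ell+1)(\omega_{\ell+1}-\omega_{\ell-1})$, and so
\[
|D(J)\omega|^2=2(\ell+1)^2\binom{2\ell}{\ell+1}=2\ell(\ell+1)|\omega|^2 .
\]
Thus $\langle\cW(R)\omega,\omega\rangle=-4\ell|\omega|^2=-2\tr R_-\,|\omega|^2$, which is equality in Theorem~\ref{thm:sharp}.

Finally, write $V=\mathbb R^2\otimes\mathbb R^m$. The form $\omega$ is the coefficient of $s^\ell t^\ell$ in $\bigwedge_j(su_j+tv_j)$. It is therefore preserved up to sign by $\mathrm O(m)$, and also by the dihedral group generated by $u_j\leftrightarrow v_j$ and $u_j\mapsto-u_j$, applied to all $j$ at once. Both factors act absolutely irreducibly, so their product acts irreducibly on $V$. By Lemma~\ref{lem:duality}, the constant in Theorem~\ref{thm:irreducible} is optimal.
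\end{example}

\section{Eigenvalues of the action operator}\label{sec:kyfan}

We now drop all symmetry assumptions. The cubic operators in this section are built from eigenvectors of $\cA_\omega$, and the Bianchi identity plays no role. For $k\ge0$, let
\[
e_n(k)=\frac n4+\sqrt{\frac{n^2}{16}+\frac{3nk}2}.
\]
This is an increasing function of $k$. A number $e\ge0$ satisfies $e\le e_n(k)$ if and only if
\begin{equation}\label{eq:quad}
2e^2\le n(3k+e).
\end{equation}

\begin{theorem}\label{thm:kyfan}
Let $\omega$ be a unit $p$-form and let $\Pi$ be an orthogonal projection of rank $k$ on $\Lambda^2V$. Then
\[
\tr(\Pi\cA_\omega)\le k+e_n(k).
\]
\end{theorem}

\begin{proof}
By Ky Fan's maximum principle, we may assume that the range of $\Pi$ is spanned by orthonormal eigenvectors $\xi_1,\dots,\xi_k$ of $\cA_\omega$, with eigenvalues $\alpha_1,\dots,\alpha_k$. As $e_n$ is increasing, we may discard those with $\alpha_a<1$. So assume that all $\alpha_a\ge1$, and put
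\[
e=\sum_a(\alpha_a-1),\qquad\rho=\sum_a\xi_a\xi_a^t,\qquad\sigma=\sum_a\alpha_a\xi_a\xi_a^t,\qquad\kappa_b=\sum_a|[\xi_a,\xi_b]|^2 .
\]
We must prove \eqref{eq:quad}. Let $X_a=D(\xi_a)$, a skew-adjoint operator, and consider the following elements of $\Lambda\oplus\Lambda$:
\[
\Psi_i=\sum_a\big(\eps(\xi_ae_i)X_a\omega,\ \iota(\xi_ae_i)X_a\omega\big),\qquad\Theta_j=(\eps_j\omega,\ \iota_j\omega).
\]

\emph{Step 1: the norms of the $\Psi_i$.} By \eqref{eq:sums},
\[
\sum_i\big(\iota(\xi_ae_i)\eps(\xi_be_i)+\eps(\xi_ae_i)\iota(\xi_be_i)\big)
=2\delta_{ab}+D(\xi_a\xi_b^t-\xi_b\xi_a^t)=2\delta_{ab}-Y_{ab},
\]
where $Y_{ab}=D([\xi_a,\xi_b])=[X_a,X_b]$. Hence
\[
\sum_i|\Psi_i|^2=2\sum_a\alpha_a+\sum_{a,b}\langle X_aY_{ab}X_b\omega,\omega\rangle .
\]
Since $Y_{ab}$ is skew in $(a,b)$,
\[
\sum_{a,b}X_aY_{ab}X_b=\tfrac12\sum_{a,b}Y_{ab}^2+\sum_{a,b}D([\xi_a,[\xi_a,\xi_b]])X_b .
\]
The first sum is a nonpositive operator. For the second, the eigenvector equation gives
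\begin{equation}\label{eq:eigen}
\langle D(\zeta)X_b\omega,\omega\rangle=-\alpha_b\langle\zeta,\xi_b\rangle\qquad\text{for all }\zeta\in\Lambda^2V .
\end{equation}
With $\zeta=[\xi_a,[\xi_a,\xi_b]]$, the right-hand side is $\alpha_b|[\xi_a,\xi_b]|^2$. We conclude that
\begin{equation}\label{eq:upper}
\sum_i|\Psi_i|^2\le2(k+e)+\sum_b\alpha_b\kappa_b .
\end{equation}

\emph{Step 2: Bessel's inequality.} For $u\in V$ we have
\[
\iota_j\eps(u)+\eps_j\iota(u)=\langle e_j,u\rangle+D(e_j\wedge u).
\]
Moreover $\langle D(\zeta)\omega,\omega\rangle=0$ for every $2$-form $\zeta$, because $\omega$ is real. So the $\Theta_j$ are orthonormal, and \eqref{eq:eigen} gives
\[
\langle\Psi_i,\Theta_j\rangle=-\sum_a\alpha_a\langle e_j\wedge\xi_ae_i,\xi_a\rangle=-\sum_a\alpha_a(\xi_a^2)_{ji}=\sigma_{ji}.
\]
Therefore
\begin{equation}\label{eq:lower}
\|\sigma\|^2\le\sum_i|\Psi_i|^2 .
\end{equation}

\emph{Step 3: the commutators.} Expanding the norm, we have
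\[
|[\xi_a,\xi_b]|^2=\|\xi_a\xi_b\|^2-\tr\big((\xi_a\xi_b)^2\big),\qquad\|\xi_a\xi_b\|^2=(\xi_a\xi_a^t,\xi_b\xi_b^t).
\]
We use this in two ways. First, $|\tr(M^2)|\le\|M\|^2$ gives $\kappa_b\le2(\rho,\xi_b\xi_b^t)$. Since $\alpha_b\ge1$,
\[
\sum_b(\alpha_b-1)\kappa_b\le2(\rho,\sigma-\rho).
\]
Second, summing over both indices and applying the Cauchy--Schwarz inequality,
\[
\sum_b\kappa_b=\|\rho\|^2-\sum_{i,j,l,m}\Pi_{ijlm}\Pi_{jlmi}\le\|\rho\|^2+\sum_{i,j,l,m}\Pi_{ijlm}^2=\|\rho\|^2+4k .
\]
Combining these two bounds with \eqref{eq:upper} and \eqref{eq:lower}, we obtain
\[
\|\sigma\|^2\le6k+2e+2(\rho,\sigma)-\|\rho\|^2,
\]
that is, $\|\sigma-\rho\|^2\le6k+2e$. Finally $\tr(\sigma-\rho)=2e$, so $4e^2\le n\|\sigma-\rho\|^2$. This proves \eqref{eq:quad}.
\end{proof}

\begin{corollary}\label{cor:two}
For a unit $p$-form $\omega$, at most $2n$ eigenvalues of $\cA_\omega$ are greater than or equal to $2$, and $\tr(\cA_\omega-2\,\Id)_+\le2n/3$.
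\end{corollary}

\begin{proof}
Suppose that there are $k$ such eigenvalues, with sum $k+e$. Then $e\ge k$, and \eqref{eq:quad} gives $2e^2\le4ne$. Hence $k\le e\le2n$. The same inequality gives $e-k\le\frac43e-\frac2{3n}e^2\le\frac23n$.
\end{proof}

\section{Vanishing of Betti numbers}\label{sec:vanishing}

In this section $M^n$ is closed, $1\le p\le n/2$ and $q=n-p$. By the Hodge theorem and the Bochner formula, $b_p(M)=0$ if $\cW(R)$ is positive definite on $p$-forms at every point. We also use two facts from \cite[Lemma 2.2 and Proposition 2.5]{PW}: for a unit $p$-form $\omega$,
\begin{equation}\label{eq:PW}
0\le\cA_\omega\le p\,\Id,\qquad\tr\cA_\omega=pq .
\end{equation}

\subsection{A weighted eigenvalue criterion}

Let $d=\binom n2$. For integers $0\le i\le d$ set
\[
f(i)=\min\{\,pi,\ i+e_n(i),\ pq\,\},
\]
and for $i\ge1$ put $w_i=f(i)-f(i-1)$. The weights $w_i$ are nonnegative. They sum to $f(d)=pq$, because $d\ge pq$.

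\begin{theorem}\label{thm:weights}
On $p$-forms one has $\cW(R)\ge\sum_iw_i\lambda_i$. In particular, $b_p(M)=0$ if this sum is positive everywhere.
\end{theorem}

\begin{proof}
Choose an ordered orthonormal eigenbasis of $R$, and let $\Pi_i$ be the projection onto the span of its first $i$ elements. Then
\[
R=\lambda_d\,\Id-\sum_{i<d}(\lambda_{i+1}-\lambda_i)\Pi_i .
\]
For a unit $p$-form $\omega$, Theorem~\ref{thm:kyfan} and \eqref{eq:PW} give $\tr(\Pi_i\cA_\omega)\le f(i)$. Hence
\[
\tr(R\cA_\omega)\ge pq\,\lambda_d-\sum_{i<d}(\lambda_{i+1}-\lambda_i)f(i)=\sum_iw_i\lambda_i .\qedhere
\]
\end{proof}

\begin{remark}
Replacing $f(i)$ by the larger number $\min\{pi,pq\}$ in the last display shows that $\sum_iw_i\lambda_i\ge p(\lambda_1+\dots+\lambda_q)$. Thus Theorem~\ref{thm:weights} contains the vanishing theorem of \cite{PW}.
\end{remark}

\subsection{$k$-positive curvature operators}

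Suppose that $R$ is $k$-positive, and put $\mu=\lambda_{\lceil k\rceil}$ and $N=(R-\mu\,\Id)_-$. Then $\mu>0$, and the definition of $k$-positivity is equivalent to
\begin{equation}\label{eq:trN}
\tr N<k\mu .
\end{equation}

\begin{theorem}\label{thm:ratio}
Let $1\le k\le pq$ and $K>0$ satisfy
\begin{equation}\label{eq:kK}
2(pq-k)^2\ge nK(2k+pq).
\end{equation}
If $R$ is $k$-positive and $\lambda_1\ge(1-K)\mu$, then $\cW(R)$ is positive definite on $p$-forms. Condition \eqref{eq:kK} holds whenever $k\le\big(1-\sqrt{3K/p}\,\big)pq$.
\end{theorem}

\begin{proof}
Normalise $\mu=1$, so that $0\le N\le K\,\Id$ and $R\ge\Id-N$. Let $\omega$ be a unit $p$-form. By \eqref{eq:PW}, it suffices to show that $\tr(N\cA_\omega)<pq$.

Write $N=\int_0^K\Pi_s\,ds$, where $\Pi_s$ is the spectral projection of $N$ for the interval $(s,\infty)$. Let $k_s$ be its rank, and set
\[
x_s=\max\{\tr(\Pi_s\cA_\omega)-k_s,\,0\},\qquad x=\int_0^Kx_s\,ds .
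\]
By \eqref{eq:trN} we have $\int_0^Kk_s\,ds<k$, and hence $\tr(N\cA_\omega)<k+x$. Theorem~\ref{thm:kyfan} gives $2x_s^2\le n(3k_s+x_s)$. The Cauchy--Schwarz inequality now yields
\[
2x^2\le2K\int_0^Kx_s^2\,ds\le nK(3k+x).
\]
The polynomial $y\mapsto2y^2-nK(3k+y)$ has exactly one positive root, and $x$ is at most that root. By \eqref{eq:kK}, the number $pq-k$ is at least that root. So $k+x\le pq$, as required.

For the last assertion, the hypothesis and $q\ge n/2$ give
\[
2(pq-k)^2\ge6Kpq^2\ge3nKpq\ge nK(2k+pq).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:wink}
Let $p\ge2$ and suppose that $R$ is $k$-positive with $k=pq/2$. Assume that at every point of $M$ at least one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda_1\ge\big(1-\frac{pq}{4n}\big)\mu$;
\item[(b)] $\delta(R-\mu\,\Id)<2(k\mu-\tr N)$, which is automatic if $R-\mu\,\Id$ is balanced.
\end{enumerate}
Then $b_p(M)=0$.
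\end{corollary}

\begin{proof}
For $k=pq/2$ and $K=pq/(4n)$, condition \eqref{eq:kK} holds with equality. So Theorem~\ref{thm:ratio} applies at points satisfying (a). At points satisfying (b), Theorem~\ref{thm:sharp} gives
\[
\cW(R)=pq\,\mu+\cW(R-\mu\,\Id)\ge2k\mu-2\tr N-\delta(R-\mu\,\Id)>0
\]
on $p$-forms. In the balanced case, (b) is just \eqref{eq:trN}.
\end{proof}

\begin{remark}
For $p\ge2$, the curvature operator of the product of unit spheres $S^p\times S^q$ has the eigenvalue $0$ with multiplicity $pq$, and all its other eigenvalues equal $1$. It is $k$-positive for every $pq<k\le d$, satisfies $\lambda_1\ge(1-K)\mu$ for every $K\ge1$, and has $b_p\ne0$. Hence, for $1\le K=o(p)$, the threshold in Theorem~\ref{thm:ratio} is optimal to leading order as $p\to\infty$, uniformly in $n\ge2p$.
\end{remark}

\end{document}
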